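\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title{Realizing Alexander polynomials of closed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

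\begin{abstract}
The Laurent polynomials that occur as Alexander polynomials of closed,
orientable $3$-manifolds were known when the first Betti number is $1$ or $2$.
We give an algebraic characterization for every larger Betti number, in terms
of matrices that are Hermitian up to an explicit correction. In three variables
it reduces to a Morse condition on a Hermitian determinant. We then make the
answer explicit for all polynomials whose germ at the trivial character is
factorial: such a polynomial occurs if and only if it has three variables and
is either nonzero or Morse at that point. As an application, we show that no
finite jet and no congruence condition guarantees realizability in four or more
variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The realization problem}

Let $H$ be the free abelian group on $t_1,\dots,t_n$, and let $\Lambda=\Z[H]$,
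with the involution $\bar t_i=t_i^{-1}$. A polynomial $\lambda\in\Lambda$ is
\emph{symmetric} if $\bar\lambda=\lambda$. We write $\doteq$ for equality up to
units, $\one$ for the point $t_1=\dots=t_n=1$, and $I$ for the ideal of
polynomials vanishing there.

A \emph{marked manifold} is a closed, connected, oriented $3$-manifold $M$
together with an isomorphism $H_1(M,\Z)/\Tors\cong H$; in particular,
$b_1(M)=n$. It has an Alexander polynomial $\Delta_M\in\Lambda$, which is
symmetric up to a unit \cite{Tu}. For $n\ge2$ this polynomial is also a
generating function for the Seiberg--Witten invariants of $M$ \cite{MT}. Call
$\lambda$ \emph{realizable} if $\lambda\doteq\Delta_M$ for some marked
manifold. The problem of describing the realizable polynomials is treated by
Turaev in \cite[VII.5]{Tu} and by Alcaraz in \cite{Al}. It is the counterpart
for closed manifolds of Fox's problem on link polynomials.

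For $n=1$, a symmetric $\lambda$ is realizable precisely when
$\lambda(\one)\neq0$ \cite{Al}. For $n=2$, all symmetric polynomials are
realizable \cite[VII.5.3]{Tu}. Beyond that, only partial information was
available. Adapting a construction of Levine \cite{Le}, Alcaraz showed that for
$n=3$ every symmetric $\lambda$ with $\lambda(\one)\ne0$ is realizable. Turaev
showed that $\Delta_M$ vanishes to order at least $n-3$ at $\one$, and
expressed the term of that order through the cup product \cite[Ch.~II,
III]{Tu}. From now on we assume $n\ge3$.

\subsection{A characterization in every rank}

Set $v=(t_1-1,\dots,t_n-1)^T$, and write $A^*$ for the conjugate transpose of
a matrix $A$. Let $J$ be the upper triangular $n\times n$ matrix with
\begin{equation}\label{eq:J}
J_{jj}=1-t_j,\qquad J_{ij}=(1-t_i^{-1})(1-t_j)\quad\text{for } i<j.
\end{equation}
The triple cup products of a marked manifold define a class
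$\mu_M\in\bigwedge^3H$. For each $\mu\in\bigwedge^3H$ we fix in
\S\ref{ss:model} an $n\times n$ matrix $V_\mu$ over $\Lambda$. It is the
abelianized Fox Jacobian of the longitudes of a product of Borromean braids,
and $V_0=0$.

\begin{theorem}\label{thm:main}
A polynomial $\lambda\in\Lambda$ is the Alexander polynomial of a marked
manifold with $\mu_M=\mu$ if and only if, for some $m\ge0$, there are matrices
$K$ and $Q$ over $\Lambda$, of sizes $n\times m$ and $m\times m$, such that
\begin{equation}\label{eq:KQ}
v^TK=0,\qquad Q-Q^*=K^*JK,\qquad \det Q(\one)\neq0,
\end{equation}
and $\lambda$ is a greatest common divisor of the minors of size $n+m-1$ of
\begin{equation}\label{eq:A}
\A=\begin{pmatrix}V_\mu&K\\ K^*&Q\end{pmatrix}.
\end{equation}
Under this correspondence, $\Tors H_1(M,\Z)\cong\coker Q(\one)$.
\end{theorem}

The closest precedent is Bailey's description of the Alexander modules of
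two-component links \cite{Ba}; see \cite{Hi} for an account. Our way of
prescribing $Q$ by crossing changes goes back to \cite{Le} and \cite{Ba}. Like
Bailey's theorem, Theorem~\ref{thm:main} is an existence criterion, and we do
not claim that it yields an algorithm. The remaining results give tests that
can be read off from $\lambda$.

\subsection{First Betti number three}

Let $n=3$. Consider a Hermitian matrix over $\Lambda$ whose first column
vanishes at $\one$,
\[
N=\begin{pmatrix}a&b^*\\ b&E\end{pmatrix},\qquad a\in I,\quad b\in I^{\oplus k},
\quad k\ge0.
\]
Substituting $t_i=e^{z_i}$ gives $a=-z^TC_az+\cdots$ and $b=Dz+\cdots$, where
$C_a$ and $D$ are integer matrices and $C_a$ is symmetric. We call $N$ a
\emph{Morse matrix} if the symmetric integer matrix
\[
\Hess(N)=\begin{pmatrix}C_a&D^T\\ D&E(\one)\end{pmatrix}
\]
is nonsingular. For a symmetric $\lambda\in I$, the matrix $C_\lambda$ is
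$-\frac12$ times the Hessian of $\lambda$ at $\one$. We say that $\lambda$ is
\emph{Morse} if $\det C_\lambda\ne0$.

\begin{theorem}\label{thm:three}
Let $n=3$. A polynomial is realizable if and only if, up to a unit, it is
either symmetric and nonzero at $\one$, or the determinant of a Morse matrix.
\end{theorem}

In particular, every Morse polynomial is realizable, while a polynomial in $I$
whose Hessian has rank $2$ never is (Corollary~\ref{cor:hess}).

\subsection{The germ at the trivial character}

Let $\Bbbk$ be a field of characteristic $0$, and let $(R,\m)$ be the local
ring of $\Bbbk[H]$ at $\one$. We say that $\lambda\neq0$ is \emph{factorial at
$\one$} if, for some such field, $R/(\lambda)$ is either zero or a unique
factorization domain.

\begin{theorem}\label{thm:fact}
Let $\lambda$ be symmetric and factorial at $\one$. Then $\lambda$ is
realizable if and only if $n=3$ and either $\lambda(\one)\neq0$ or $\lambda$ is
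Morse.
\end{theorem}

The relation between determinantal equations and divisor classes is classical;
see \cite{Ei,Be}. What drives Theorem~\ref{thm:fact} for $n\ge4$ is that the
localized Alexander invariant has depth exactly $2$. Since general
hypersurfaces of dimension at least $3$ are factorial, we obtain the following
consequence.

\begin{theorem}\label{thm:general}
Let $n\ge4$, let $\lambda_0$ be symmetric, and let $c,k$ be positive integers.
There is a symmetric polynomial $\lambda\equiv\lambda_0 \pmod{cI^k}$ that is
not realizable.
\end{theorem}

\section{Planar surfaces and model manifolds}

\subsection{Alexander polynomials}

The \emph{order} of a finitely generated $\Lambda$-module is the greatest
common divisor of its zeroth Fitting ideal. It is zero unless the module is
torsion, and in that case it records the lengths of the module at the primes of
height one. The polynomial $\Delta_M$ is the order of $H_1(M,\Lambda)$.
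Equivalently, it is the greatest common divisor of the codimension one minors
of a square presentation matrix for $H_1(M,*;\Lambda)$; see \cite{Hi,Tu}.

A marking determines a map $f\colon M\to T^n$, up to homotopy. The class
$\mu_M$ is $f_*[M]\in H_3(T^n,\Z)=\bigwedge^3H$.

\subsection{Intersection numbers}

Let $\Sigma$ be an oriented disk with $n$ holes, with base point $*$ on the
outer boundary. Choose disjoint arcs $a_1,\dots,a_n$ running from the outer
boundary to the holes. Number them in the order in which they are met when the
outer boundary is traversed positively from $*$. Let $x_i$ be a based loop that
crosses $a_i$ once, with $x_i\cdot a_i=1$, and misses the other arcs. We
identify $H_1(\Sigma,\Z)$ with $H$ by $x_i\mapsto t_i$.

Let $\wt\Sigma$ be the maximal abelian cover and $\wt*$ a lift of the base
point. The lifts $\wt x_i$ starting at $\wt*$ form a basis of
$H_1(\Sigma,*;\Lambda)=\Lambda^n$, and
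\[
\Omega:=H_1(\wt\Sigma,\Z)=\{c\in\Lambda^n : v^Tc=0\}.
\]
Let $\wt a_i$ be the lift of $a_i$ crossed by $\wt x_i$. For $c\in\Omega$ and
$c'\in H_1(\wt\Sigma,\partial\wt\Sigma)$, put
$\langle c,c'\rangle=\sum_{g\in H}(gc\cdot c')\,g$. This pairing is
$\Lambda$-linear in $c'$. The following computation is the familiar one behind
the unitarity of the Gassner representation.

\begin{lemma}\label{lem:J}
For $c,c'\in\Omega$, we have $\langle c,\wt a_i\rangle=\bar c_i$ and
$\langle c,c'\rangle=c^*Jc'$.
\end{lemma}

\begin{proof}
The first formula holds because $c_i=\sum_g(c\cdot g\wt a_i)g$.

Cutting $\Sigma$ along the arcs gives a disk. The boundary of its lift through
$\wt*$ runs, modulo $\partial\wt\Sigma$, through
$\wt a_1,\,-t_1^{-1}\wt a_1,\,\wt a_2,\,-t_2^{-1}\wt a_2,\dots$ in this order.
Thus a path in this disk from $\wt*$ to the end of $\wt a_j$ has class
$b_j=\wt a_j+\sum_{i<j}(1-t_i^{-1})\wt a_i$. The path $\wt x_j$ is homologous
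to $(1-t_j)b_j$ modulo the boundary. Now pair with $c$ and use the first
formula.
\end{proof}

\subsection{The models}\label{ss:model}

Let $\beta$ lie in the commutator subgroup of the mapping class group of
$\Sigma$ relative to its boundary, that is, in the commutator subgroup of the
pure braid group. Put $Y=\Sigma\times[0,1]$. The open book $M_\beta$ is
obtained from $Y$ by attaching $2$-handles along the curves
\[
\rho_i=(a_i\times1)\cup(\partial a_i\times[0,1])\cup(\beta(a_i)\times0),
\]
followed by a $3$-handle. These curves are null-homologous in $Y$, so
$H_1(M_\beta,\Z)=H$. Lift $\rho_i$ so that its top arc is $\wt a_i\times1$,
oriented as $\wt a_i$. The classes of these lifts in $\Omega\subset\Lambda^n$
are the columns of a matrix $V_\beta$. They are computed by Fox calculus from
the words that the $\rho_i$ spell in $x_1,\dots,x_n$.

Up to orientation conventions, $M_\beta$ is the $0$-surgery on the closure of
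$\beta$. Its triple cup products are the triple linking numbers of that link.
As Sullivan observed, every $\mu\in\bigwedge^3H$ is therefore the class of some
$M_\beta$, with $\beta$ a product of Borromean braids on triples of strands;
see \cite{Su,CGO}. We fix one such $\beta$ for each $\mu$, taking $\beta=1$ for
$\mu=0$, and set $V_\mu=V_\beta$.

\section{Surgery and Alexander matrices}

\subsection{Reduction to surgery}

The next lemma is a standard bordism argument; compare \cite{CGO}.

\begin{lemma}\label{lem:bord}
Let $M$ be a marked manifold with $\mu_M=\mu_{M_\beta}$. Then $M$ is obtained
from $M_\beta$ by surgery on a framed link $L\subset Y$ with null-homologous
components, and the two markings agree on the exterior of $L$.
\end{lemma}

\begin{proof}
The oriented bordism groups of a point vanish in degrees $1$, $2$ and $3$, so
$\Omega^{\rm SO}_3(T^n)=H_3(T^n,\Z)$. Hence there is a connected bordism from
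$M_\beta$ to $M$ over $T^n$, built from handles of index $1$, $2$ and $3$.

The map $\pi_1(M_\beta)\to H$ is onto. After sliding, we may therefore assume
that each $1$-handle contributes a boundary summand $S^1\times B^3$ whose core
is null-homotopic in $T^n$. Surgery on this core replaces the $1$-handle by a
$2$-handle, and the map to $T^n$ extends. The same procedure, carried out from
the other end, removes the $3$-handles.

The attaching circles of the remaining $2$-handles die in $T^n$, so they are
null-homologous. They can be isotoped into $Y$, since the complement of $Y$ is
a neighborhood of a graph.
\end{proof}

\subsection{The matrix of a link}

Let $L=L_1\cup\dots\cup L_m$ be an oriented framed link in $Y$ with
null-homologous components. Present it by a diagram on $\Sigma$, with the
blackboard framing modified by an integer number of twists on each component.
Choose lifts $\wt L_r$ to $\wt Y=\wt\Sigma\times[0,1]$. These are closed
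curves, and their classes in $\Omega$ are the columns of an $n\times m$ matrix
$K$.

To a crossing of $\wt L_s$ \emph{over} $g\wt L_r$ assign the weight
$\varepsilon g$, where $\varepsilon$ is the local intersection number of the
projections, taken in the order $g\wt L_r\cdot\wt L_s$. Let $Q_{rs}$ be the sum
of these weights over all $g\in H$, with the number of twists added when $r=s$.
This defines an $m\times m$ matrix $Q$.

\begin{proposition}\label{prop:pres}
Let $M$ be the result of surgery on $L\subset M_\beta$, with the homomorphism
$H_1(M,\Z)\to H$ inherited from the exterior of $L$. Then $v^TK=0$ and
$Q-Q^*=K^*JK$, and the module $H_1(M,*;\Lambda)$ is the cokernel of the matrix
$\A$ from \eqref{eq:A}.
\end{proposition}

\begin{proof}
The first equation says that the columns of $K$ lie in $\Omega$. The element
$-\overline{Q_{sr}}$ counts the crossings of $\wt L_s$ \emph{under} the curves
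$g\wt L_r$, with the weights used above; the twists cancel in the difference
$Q_{rs}-\overline{Q_{sr}}$. This difference therefore counts all crossings, and
so equals $\langle\wt L_r,\wt L_s\rangle$. The second equation now follows from
Lemma~\ref{lem:J}.

Let $X$ be the exterior of $L$ in $Y$, based on the bottom surface
$\Sigma\times0$. Since $H_2(Y,*;\Lambda)=0$, there is an exact sequence
\[
0\longrightarrow\Lambda^m\longrightarrow H_1(X,*;\Lambda)\longrightarrow
\Lambda^n\longrightarrow0,
\]
in which $\Lambda^m$ is spanned by the meridians of the $\wt L_r$. The
inclusion of the bottom surface splits this sequence. To find the coordinates
of a cycle, push it vertically down to the bottom. Its first $n$ coordinates
are those of its projection. With the meridians suitably oriented, the
coefficient of the $r$-th meridian is the weighted count of its crossings over
the curves $g\wt L_r$.

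The manifold $M$ is obtained from $X$ by attaching $2$-cells along the curves
$\rho_i$ and the framing curves of $L$, and then attaching $3$-cells. The
$s$-th framing curve has as coordinates the $s$-th columns of $K$ and $Q$. The
curve $\rho_i$ projects to the $i$-th column of $V_\beta$. Its top arc passes
over everything it meets, and the rest of it passes over nothing. Hence its
$r$-th meridian coefficient is
$\langle\wt L_r,\wt a_i\rangle=\overline{K_{ir}}$. These relations are the
columns of $\A$.
\end{proof}

\begin{proposition}\label{prop:real}
For every matrix $K$ with $v^TK=0$, the equation $Q-Q^*=K^*JK$ has solutions.
Each solution $(K,Q)$ comes from a framed link.
\end{proposition}

\begin{proof}
Every element of $\Omega$ is represented by a loop in $\wt\Sigma$. Thus some
link has the given matrix $K$. Its second matrix $Q_0$ is a solution, and any
other solution differs from $Q_0$ by a Hermitian matrix.

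Let $e_{rs}$ denote the matrix units. Adding a twist to $L_r$ changes $Q_0$ by
$\pm e_{rr}$. Given $r$, $s$ and $g\in H$, drag a finger of $L_s$ above the
rest of the diagram, along a path chosen so that the lifted finger ends by
passing over $g\wt L_r$. This isotopy creates two crossings there, of opposite
signs. Switching one of them changes $Q_0$ by $\pm(ge_{rs}+g^{-1}e_{sr})$, and
either sign can be obtained. None of these moves affects $K$. Since $H$ is
torsion-free, the matrices $e_{rr}$ and $ge_{rs}+g^{-1}e_{sr}$ generate the
additive group of Hermitian matrices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The columns of $V_\mu$ and $K$ lie in $\Omega$, so they vanish at $\one$.
Evaluating the presentation of Proposition~\ref{prop:pres} at $\one$ gives
\begin{equation}\label{eq:H1}
H_1(M,\Z)\cong H\oplus\coker Q(\one).
\end{equation}
Thus the map $H_1(M,\Z)\to H$ is a marking exactly when $\det Q(\one)\ne0$. In
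that case $\mu_M=\mu$, because the trace of the surgery is a bordism over
$T^n$. Necessity now follows from Lemma~\ref{lem:bord} and
Proposition~\ref{prop:pres}. Sufficiency follows from
Propositions~\ref{prop:real} and~\ref{prop:pres}. \qed

\section{Manifolds with first Betti number three}

Throughout this section, $n=3$.

\subsection{Morse matrices}

The following lemma is a special case of Turaev's formula for the leading term
of $\Delta_M$. We include a direct argument.

\begin{lemma}\label{lem:mu}
If $\Delta_M(\one)=0$, then $\mu_M=0$.
\end{lemma}

\begin{proof}
If $\mu_M\neq0$, then $f\colon M\to T^3$ has nonzero degree, so it is onto on
homology with coefficients in $\Bbbk$. The Betti numbers agree, so it is an
isomorphism. The mapping cone of $C_*(M,R)\to C_*(T^3,R)$ is then a finite free
complex which is acyclic modulo $\m$, hence acyclic. Therefore
$H_1(M,R)\cong H_1(T^3,R)=0$, and $\Delta_M$ is a unit of $R$.
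\end{proof}

The next result, together with Lemma~\ref{lem:mu} and the result of Alcaraz
recalled in the introduction, proves Theorem~\ref{thm:three}.

\begin{theorem}\label{thm:morse}
For each marked manifold $M$ with $\mu_M=0$ there is a Morse matrix $N$ such
that $\Delta_M\doteq\det N$ and $\Tors H_1(M,\Z)\cong\coker\Hess(N)$. Every
Morse matrix arises in this way.
\end{theorem}

\begin{proof}
Let $K_0$ be the $3\times3$ matrix of the cross product $c\mapsto v\times c$.
For $k\ge0$, put
\[
K=\begin{pmatrix}K_0&0\end{pmatrix},\qquad
P=\begin{pmatrix}v&0\\0&\mathrm{Id}_k\end{pmatrix},
\]
of sizes $3\times(3+k)$ and $(3+k)\times(1+k)$. Exactness of the Koszul complex
gives
\begin{equation}\label{eq:koszul}
\im K=\Omega,\qquad \ker K=\im P,\qquad \ker P^*=\im K^*.
\end{equation}

\emph{Step 1: we may use this $K$.} Present $M$ by surgery on a link, as in
Lemma~\ref{lem:bord}, with $\beta=1$. Add three knots whose classes are the
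columns of $K_0$, each accompanied by a $0$-framed meridian. This does not
change the marked manifold. We obtain a pair $(K',Q')$ in which the first three
columns of $K'$ form $K_0$. The other columns lie in $\Omega=\im K_0$, so
$K'U=K$ for some invertible matrix $U$ over $\Lambda$. Put $Q=U^*Q'U$. The pair
$(K,Q)$ satisfies \eqref{eq:KQ}, and the new matrix $\A$ is obtained from the
old one by a change of bases.

\emph{Step 2: the determinant.} Let $(K,Q)$ satisfy \eqref{eq:KQ}, and put
$N=P^*QP$. Since $KP=0$, the matrix $N$ is Hermitian. Its first column vanishes
at $\one$. Since $Q(\one)$ is symmetric and $v=z+\cdots$, we have
$\Hess(N)=Q(\one)$. So $N$ is a Morse matrix, and \eqref{eq:H1} gives the
assertion about torsion.

As $V_0=0$, the module $H_1(M,\Lambda)$ is the quotient of
$\Omega\oplus\Lambda^{3+k}$ by all pairs $(Kw,\,K^*y+Qw)$. By
\eqref{eq:koszul},
\[
H_1(M,\Lambda)\cong\Lambda^{3+k}/(\im K^*+\im QP)\cong\im P^*/\im N .
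\]
Now $\im P^*=I\oplus\Lambda^k$, so there is an exact sequence
\[
0\longrightarrow H_1(M,\Lambda)\longrightarrow\coker N\longrightarrow
\Lambda/I\longrightarrow0.
\]
The module $\Lambda/I$ vanishes at all primes of height one. Hence
$\Delta_M\doteq\det N$.

\emph{Step 3: every Morse matrix occurs.} We first note that any Hermitian
matrix $\left(\begin{smallmatrix}a&b^*\\ b&E\end{smallmatrix}\right)$ whose
first column vanishes at $\one$ equals $P^*BP$ for some Hermitian $B$. Indeed,
$b=Dv$ for some matrix $D$ over $\Lambda$. Also, $a$ is an integer combination
of the elements $2-h-h^{-1}$ with $h\in H$. Writing $h-1=u^*v$, such an element
equals $v^*(uu^*)v$.

Now let $N$ be a Morse matrix. By Proposition~\ref{prop:real}, there is a
solution $Q_0$ of $Q_0-Q_0^*=K^*JK$. Write $N-P^*Q_0P=P^*BP$ with $B$
Hermitian, and set $Q=Q_0+B$. Then $P^*QP=N$ and $Q(\one)=\Hess(N)$, so $(K,Q)$
satisfies \eqref{eq:KQ}. Theorem~\ref{thm:main} and Step 2 finish the proof.
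\end{proof}

\subsection{The Hessian}

The local behavior of a Morse determinant depends on the corank of $E(\one)$.

\begin{lemma}\label{lem:schur}
Let $N$ be a Morse matrix, let $\lambda=\det N$, and let $r$ be the corank of
$E(\one)$.
\begin{enumerate}
\item If $r=0$, then $\det C_\lambda=(\det E(\one))^2\det\Hess(N)\neq0$.
\item If $r\geq1$, then $C_\lambda$ has rank at most $1$. Moreover, $\lambda$
is a unit of $R$ times the determinant of a matrix of size $r+1$ with entries
in $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=0$, then $\lambda=\det E\cdot(a-b^*E^{-1}b)$ in $R$. Thus
\[
C_\lambda=\det E(\one)\cdot\bigl(C_a-D^TE(\one)^{-1}D\bigr),
\]
and the first claim follows on taking determinants.

In general, a congruence by a constant rational matrix brings $E(\one)$ to the
form $E_0\oplus0_r$, with $E_0$ nonsingular. The corresponding block of $N$ is
invertible over $R$. Its Schur complement $N'$ is a Hermitian matrix of size
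$r+1$ with entries in $\m$, whose upper left entry lies in $\m^2$, and $\lambda$
is a unit times $\det N'$. If $r\ge2$, then $\det N'\in\m^3$. If $r=1$, then
$\det N'\equiv-b'\bar b'$ modulo $\m^3$, where $b'$ is an off-diagonal entry.
The quadratic part of this expression is the square of a linear form.
\end{proof}

\begin{corollary}\label{cor:hess}
Let $\lambda$ be a symmetric polynomial in three variables with
$\lambda(\one)=0$.
\begin{enumerate}
\item If $C_\lambda$ has rank $3$, then $\lambda$ is realized by a manifold
with $\Tors H_1\cong\coker C_\lambda$. For every manifold realizing $\lambda$,
the ratio $|\det C_\lambda|/|\Tors H_1|$ is the square of an integer.
\item If $C_\lambda$ has rank $2$, then $\lambda$ is not realizable.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, the $1\times1$ matrix $(\lambda)$ is a Morse matrix. All the
claims follow from Lemma~\ref{lem:mu}, Theorem~\ref{thm:morse} and
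Lemma~\ref{lem:schur}.
\end{proof}

\begin{example}
Write $s_i=2-t_i-t_i^{-1}$. The polynomial $s_1+s_2+2s_3$ is realizable, but
not by a manifold with torsion-free homology. Neither $s_1+s_2+s_3^2$ nor
$s_1+s_2$ is realizable with $b_1=3$.

On the other hand, put $w=(\bar v_2,-\bar v_1)^T$ and $B=ww^*\oplus(1)$. Then
$N=\left(\begin{smallmatrix}0&v^*\\ v&B\end{smallmatrix}\right)$ has unimodular
$\Hess(N)$, and $\det N=-v^*\adj(B)v=-(s_1+s_2)^2$. So $(s_1+s_2)^2$ is
realized by a manifold with $H_1=\Z^3$. Thus realizability is not determined by
the zero set. \hfill$\Diamond$
\end{example}

\section{Factorial germs}

\subsection{The depth of the Alexander invariant}

We use two standard facts about a Noetherian normal local domain $S$. A
finitely generated module with full support that satisfies Serre's condition
$(S_2)$ is reflexive. If $S$ is factorial, then every reflexive module of rank
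one is free.

\begin{proposition}\label{prop:depth}
Let $M$ be a marked manifold with $n\ge4$ and $\Delta_M\ne0$, and put
$F=H_1(M,R)$. Then $F$ is nonzero, of depth $2$. At each prime $\p\ne\m$, it is
the cokernel of a square matrix with determinant $\Delta_M$, up to a unit.
\end{proposition}

\begin{proof}
Over the local ring $R$, the chain complex of $M$ is homotopy equivalent to a
minimal one. The ranks of the latter are the Betti numbers of $M$:
\[
0\longrightarrow R\xrightarrow{\ \partial_3\ }R^n\xrightarrow{\ \partial_2\ }
R^n\xrightarrow{\ \partial_1\ }R\longrightarrow0 .
\]
We have $H_0(M,R)=\Bbbk$, and $H^3(M,R)\cong\Bbbk$ by Poincar\'e duality. So the
entries of $\partial_1$ generate $\m$, and so do those of $\partial_3$.

Put $T=\coker\partial_3$ and $Z=\ker\partial_1$. Both are free of rank $n-1$ at
every prime $\p\ne\m$. The module $T$ has projective dimension $1$, hence depth
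$n-1\ge3$; in particular, it is torsion-free. Since $F$ is a torsion module, we
obtain an exact sequence
\[
0\longrightarrow T\longrightarrow Z\longrightarrow F\longrightarrow0 .
\]
This proves the last assertion, because the order of $F$ is $\Delta_M$.

The sequence $0\to Z\to R^n\to\m\to0$ shows that the local cohomology of $Z$
satisfies $H^0_\m(Z)=H^1_\m(Z)=0$ and $H^2_\m(Z)\cong\Bbbk$. On the other hand,
$H^i_\m(T)=0$ for $i\le2$. It follows that $H^0_\m(F)=H^1_\m(F)=0$ and
$H^2_\m(F)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fact}}

Sufficiency follows from Theorem~\ref{thm:three} and
Corollary~\ref{cor:hess}. For necessity, suppose that $\lambda\doteq\Delta_M$
is factorial at $\one$, and put $S=R/(\lambda)$.

First let $n\ge4$, and let $F$ be as in Proposition~\ref{prop:depth}. The
submodule $\lambda F$ is supported at $\m$, so it is zero, as $F$ has positive
depth. Thus $F$ is a nonzero $S$-module, and $S$ is a factorial domain. In
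particular $\lambda$ is prime in $R$, so $F$ has length one at $(\lambda)$ and
rank one over $S$.

At each non-maximal prime containing $\lambda$, the module $F$ has projective
dimension $1$ over $R$, so it is maximal Cohen--Macaulay over $S$ there. At $\m$
it has depth $2$. Hence $F$ satisfies $(S_2)$, and therefore $F\cong S$. This
is impossible, since $S$ has depth $n-1\ge3$.

Now let $n=3$ and $\lambda(\one)=0$. By Lemma~\ref{lem:mu} and
Theorem~\ref{thm:morse}, $\lambda\doteq\det N$ for a Morse matrix $N$. Suppose
that $\lambda$ is not Morse. By Lemma~\ref{lem:schur}, it is a unit times the
determinant of a matrix $N'$ of size at least $2$ with entries in $\m$. The
cokernel of $N'$ is a maximal Cohen--Macaulay $S$-module. It has rank one
because $\lambda$ is prime, so it is isomorphic to $S$. But it needs at least
two generators, a contradiction. \qed

\subsection{Singularities}

Grothendieck proved that a local complete intersection which is factorial in
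codimension at most $3$ is factorial \cite[XI.3.14]{Gr}. Combined with
Theorem~\ref{thm:fact}, this gives the following.

\begin{corollary}
If $b_1(M)=n\ge4$ and $\Delta_M\ne0$, then the singular locus of the
hypersurface scheme $\{\Delta_M=0\}\subset(\C^*)^n$ contains $\one$ and has
dimension at least $n-4$ there.
\end{corollary}

\begin{example}
For $n\ge5$ and $k\ge1$, the polynomial $\sum_{i=1}^n(2-t_i-t_i^{-1})^k$ has an
isolated singularity at $\one$. It is therefore not realizable, although it is
symmetric and its order of vanishing $2k$ can be arbitrarily large.
\hfill$\Diamond$
\end{example}

\section{General polynomials}

\subsection{A Lefschetz theorem}

We need the following result of Ravindra and Srinivas.

\begin{theorem}[\cite{RS}]\label{thm:RS}
Let $X$ be a normal, irreducible, complex projective variety of dimension at
least $4$. Let $|W|$ be a base point free linear system of sections of an ample
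line bundle. For all $D$ in a dense Zariski open subset of $|W|$, the
restriction map $\Cl(X)\to\Cl(D)$ is an isomorphism.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:general}}

Choose finitely many elements $g_1,\dots,g_q$ of the form $2-h-h^{-1}$ that
generate the $\C$-algebra of symmetric polynomials. They separate the pairs
$\{t,t^{-1}\}$ in $(\C^*)^n$, and their only common zero is $\one$. Let
$W\subset\C[H]$ be spanned by $\lambda_0$ and the monomials of degrees $k$ and
$k+1$ in the $g_j$. These monomials lie in $I^k$. We claim that a general
element of $W$ is factorial at $\one$.

Put $U=(\C^*)^n\setminus\{\one\}$. The space $W$ defines a morphism from $U$ to
a projective space. Its fibers are finite, since $g_i=g_ig_j^k/g_j^k$ wherever
$g_j\ne0$. Let $X$ be the normalization of the closure of its image in the
function field of $U$. By Zariski's Main Theorem, $U$ is an open subset of $X$.
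Moreover, $W$ is a base point free system of sections of an ample line bundle
on $X$.

Let $\lambda\in W$ be general, with divisor $D\subset X$. By Bertini's theorem,
$D$ is irreducible, and $D\cap U$ is smooth and nonempty. By
Theorem~\ref{thm:RS}, the composite $\Cl(X)\to\Cl(D)\to\Cl(D\cap U)$ is onto.
It factors through $\Cl(U)=0$, so $\Cl(D\cap U)=0$. The hypersurface
$\{\lambda=0\}\subset(\C^*)^n$ differs from $D\cap U$ by at most one point. It
is thus normal, with trivial class group, and $\C[H]/(\lambda)$ is factorial.
This proves the claim.

Finally, consider the polynomials obtained by adding to $\lambda_0$ a
combination of the above monomials with coefficients in $c\Z$. They are Zariski
dense in $|W|$, so one of them is factorial at $\one$. It is symmetric and
congruent to $\lambda_0$ modulo $cI^k$. By Theorem~\ref{thm:fact}, it is not
realizable. \qed

\end{document}
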